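# OPTIMALLY ROBUST HIERARCHICAL TAXONOMY IN MULTI-PARTY SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A hierarchical taxonomy of political parties is usually read from the minimum spanning tree of their correlation distances. We ask how robust such a taxonomy can be when change is measured in the Euclidean norm over all pairs of parties. With $n$ parties, the minimum spanning tree can magnify a change in the distances by a factor of about $n/2$. We construct a rule that returns every exact hierarchy unchanged and magnifies any change, in any data, by at most $O(\sqrt{\log n})$. We also prove that every rule which preserves exact hierarchies magnifies some change by a factor of this order. Thus the optimal Lipschitz constant of a retraction onto the ultrametrics is $\Theta(\sqrt{\log n})$.

## 1. Introduction

Situngkir (2004) applied the method of Mantegna (1999) to the Indonesian legislative elections of 1999 and 2004. He turned correlations between provincial votes into distances, and the distances into an ultrametric by the minimum spanning tree (MST). He interpreted the resemblance of the two trees as robustness of the political system. The evidence was a comparison of two pictures, with no bound on how far a taxonomy may move when the votes move.

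The MST ultrametric is the output of single linkage (Gower & Ross, 1969). Unlike average and complete linkage, it is continuous, and it never increases the *largest* error in the distances (Jardine & Sibson, 1971; Carlsson & Mémoli, 2010). That guarantee does not distinguish an error in one pair from an error in every pair. Indeed, Mazumder, Roy & Rathore (2026) show that one altered distance can change $\Theta(n^2)$ entries of the output. Moulton & Steel (1999) study continuous retractions onto tree metrics, and Kumabe & Yoshida (2023) study Lipschitz algorithms for the spanning tree itself. We know of no earlier taxonomy with a proven Euclidean Lipschitz constant of order less than $n$.

This paper finds the best possible order and gives a rule that attains it. One ingredient is convex clustering (Pelckmans et al., 2005; Hocking et al., 2011). Chi & Steinerberger (2019) use it to recover trees, and Kovalev (2026) uses it for a different retraction problem, that of reducing the size of a finite set. We also borrow the idea of comparing neighbourhoods from correlation clustering (Bansal, Blum & Chawla, 2004).

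## 2. Placing political parties in ultrametric space

If $\rho_{xy}$ is the correlation between the provincial votes of parties $x$ and $y$, their distance is

$$D_{xy}=\sqrt{2(1-\rho_{xy})}\in[0,2].\tag{1}$$

We allow as input every symmetric matrix $D$ with zero diagonal and entries in $[0,2]$, and put $\|D\|^2=\sum_{x<y}D_{xy}^2$. Such a matrix is an *ultrametric* if $D_{xz}\le\max(D_{xy},D_{yz})$ for all $x,y,z$.

A **taxonomy rule** is a map $R$ that sends every input to an ultrametric and sends every ultrametric to itself. Its *magnification* is

$$L(R)=\sup_{D\ne D'}\frac{\|R(D)-R(D')\|}{\|D-D'\|}.\tag{2}$$

The MST rule has $L=\sqrt{\lfloor n^2/4\rfloor}$. It is continuous and piecewise linear, and each output entry copies an edge of the tree. An edge separating $a$ parties from $n-a$ is copied at most $a(n-a)$ times, which gives the upper bound. For equality, take two blocs as equal in size as possible, with distance 1 inside and 2 across, and lower one cross distance slightly.

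Our rule cuts the data into layers according to cluster size and processes the layers from small clusters to large. When it accepts a small cluster, it fuses the data of the members in all later layers, so that no later cluster can split it.

### Notation

We work with similarities $S_{xy}=2-D_{xy}$ for $x\neq y$, and set $S_{xx}=+\infty$. Then $D$ is an ultrametric exactly when $S$ is *transitive*:

$$S_{xz}\ge\min(S_{xy},S_{yz})\quad\text{for all }x,y,z.\tag{3}$$

All norms are Euclidean, and $B_x$ is row $x$ of a matrix $B$. We write $t_+=\max(t,0)$, and $\lesssim$ means "at most an absolute constant times". When two inputs are compared, $\delta X=X'-X$ is the difference between the two values of a quantity $X$.

For a nonnegative vector $v$, let $v^{[i]}$ be its $i$-th largest entry, or zero if it has fewer than $i$ entries. Let $\langle v\rangle_{a,b}$ be the average of $v^{[a]},\dots,v^{[b]}$. At most $b-1$ entries exceed this average. If the average is positive, at least $a$ entries reach it. Since sorting does not increase Euclidean distances,

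$$|\delta\langle v\rangle_{a,b}|\le\|\delta v\|/\sqrt{b-a+1}.\tag{4}$$

The cluster sizes we use are

$$m_1=2,\qquad q_k=\lceil m_k/100\rceil,\qquad m_{k+1}=m_k+q_k,\qquad M_k=m_{k+2}-2 .$$

They satisfy $1.01m_k\le m_{k+1}\le1.5m_k$ and $m_k\le M_k\le1.03m_k$. Let $K$ be the last index with $m_K\le n$, so that $K\lesssim\log n$. Put $\varepsilon=10^{-6}K^{-1/2}$.

### Layers

Set $\theta_0=+\infty$ and $\tau_{K+1}=0$. For $1\le k\le K$ define

$$
\begin{aligned}
\theta_k(x)&=\langle S_x\rangle_{m_k,\;m_{k+1}-1},\\
\sigma_k(x)&=\big\langle(\min(S_{xy},\theta_k(y)))_y\big\rangle_{1,\;m_k},\\
\tau_k(x)&=\min\big(\theta_{k-1}(x),\ \max(\theta_k(x),\sigma_k(x))\big),\\
B^k_{xy}&=\min(S_{xy},\tau_k(x))-\min(S_{xy},\tau_{k+1}(x)).
\end{aligned}\tag{5}
$$

Since $\theta_k\le\tau_k\le\theta_{k-1}$, the levels $\tau_k(x)$ are nonincreasing in $k$. We call $B^k$ the $k$-th *layer*.

### Groups

In round $k$, write $m=m_k$, $q=q_k$, $M=M_k$ and $p=m-q+1>0.99m$. Let $B$ be the current $k$-th layer. Earlier rounds may have modified it, so we treat it as an arbitrary real matrix.

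Replace its negative entries by zero. Let $\beta(x)$ and $\beta^*(y)$ be the averages $\langle\cdot\rangle_{M+1,M+q}$ of row $x$ and column $y$, and put

$$
\begin{aligned}
A_{xy}&=(B_{xy}-\beta(x)-\beta^*(y))_+,& Q_x&=\{y:A_{xy}>0\},\\
\nu(x)&=\frac1m\Big[\sum_{y,z}\big(\min(A_{xy},A_{xz})-A_{yz}\big)_+^2\Big]^{1/2},& f(x)&=\langle A_x\rangle_{p,m},\\
g(x)&=(f(x)-100\,\nu(x))_+ .
\end{aligned}\tag{6}
$$

Party $x$ is *active* if $g(x)>0$. Two active parties are *allied* if $|Q_x\cap Q_y|>m/2$. Lemma 2 will show that this is an equivalence relation. Its classes are the *groups*. For $x$ in a group $c$, put

$$\kappa_c=\langle(g(y))_{y\in c}\rangle_{p,m},\qquad r(x)=\min(g(x),\kappa_c).\tag{7}$$

For inactive $x$ put $r(x)=0$.

### Fusion

Let $Z_x$ be the concatenation of row $x$ of the current layers $B^{k+1},\dots,B^K$. It is the empty vector when $k=K$. Put $a_{xy}=\varepsilon\min(r(x),r(y))/\sqrt m$ within a group, and $a_{xy}=0$ otherwise. Let $u$ be the unique minimizer of

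$$\frac12\sum_x\|u_x-Z_x\|^2+\sum_{x<y}a_{xy}\|u_x-u_y\|.\tag{8}$$

Write $d_x=Z_x-u_x$ and $e(x)=\|d_x\|/(\varepsilon\sqrt m)$. We charge these displacements against the heights $r$. For $x$ in a group $c$, put

$$h_k(x)=\Big(r(x)-2e(x)-\frac{10}m\sum_{y\in c}e(y)\Big)_+ ,\tag{9}$$

and put $h_k(x)=0$ for inactive $x$. Finally, let $T^k_{xy}=\min(h_k(x),h_k(y))$ if $x$ and $y$ lie in the same group, including the case $x=y$. Let $T^k_{xy}=0$ otherwise.

The whole rule is as follows.

```
begin
    Cut S = 2 - D into layers B^1, ..., B^K by (5);
    for k = 1 to K
        Find the groups and heights r of B^k by (6) and (7);
        Solve (8), and compute T^k from (9);
        For every x, replace row x of B^(k+1), ..., B^K by u_x;
    end;
    Return R(D) = (2 - T^1 - ... - T^K)_+ off the diagonal;
end
```

There are $O(\log n)$ rounds. Each requires $O(n^3)$ elementary operations and the solution of one strongly convex program.

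## 3. The result and analysis

**Theorem.** *There are absolute constants $c_0,C_0>0$ such that the following hold for all $n\ge2$.*

*(i) The map $R$ of Section 2 is a taxonomy rule, does not depend on the numbering of the parties, and has $L(R)\le C_0\sqrt{\log n}$.*

*(ii) Every taxonomy rule has magnification at least $c_0\sqrt{\log n}$. More precisely, its magnification is at least $J/(4\sqrt{J+1})$ for every integer $J\geq 1$ with $n\ge43J^24^J$. This remains true for rules defined only on correlation distances (1).*

The proof of (i) uses three lemmas, which are proved in the appendices.

**Lemma 1 (layers).**

*(a) For any two inputs, $\sum_k\|\delta B^k\|^2\lesssim\|\delta D\|^2$.*

*(b) Suppose $S$ is transitive. Then $\sum_kB^k_{xy}=S_{xy}$ for $x\ne y$. For each $k$, the parties split into blocks of at most $M_k$ members with the following properties, where $b(x)=B^k_{xx}$:*

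- *$B^k_{xy}=\min(b(x),b(y))$ within a block, and $B^k_{xy}=0$ between blocks.*
- *In a block where $b$ is not identically zero, its maximum is attained at least $m_k$ times.*
- *Members of a block have equal rows in every $B^l$ with $l>k$.*

**Lemma 2 (groups).** *Let $B$ be any real matrix.*

*(a) Alliance is an equivalence relation on the active parties, and each group has at most $1.2m$ members.*

*(b) For all $B'$ close enough to $B$, the parties active for $B$ remain active, and the alliances among them are unchanged. Moreover, $\sqrt m\,\|\delta r\|\le2\cdot10^5\|\delta B\|$.*

*(c) If $B=B^k$ is as in Lemma 1(b), then $r=b$, and the groups are the nonempty intersections of the blocks with $\{b>0\}$.*

**Lemma 3 (fusion).** *If $T^k_{xy}>0$, then $u_x=u_y$ in round $k$.*

We also need two standard facts. The first is the optimality condition for (8):

$$d_x=\sum_{y\neq x}a_{xy}\varphi_{xy}.\tag{10}$$

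Here $\varphi_{xy}=-\varphi_{yx}$ is a subgradient of the norm at $u_x-u_y$. Thus $\|\varphi_{xy}\|\le1$, and $\varphi_{xy}$ is the unit vector along $u_x-u_y$ when that vector is nonzero.

The second is a form of Hardy's inequality. For any sets $Y_k$ of parties with $|Y_k|\le2m_k$,

$$\Big\|\sum_kt_k\mathbf 1_{Y_k}\Big\|^2\lesssim\sum_km_kt_k^2,\qquad\sum_k\frac1{m_k}\Big(\sum_{y\in Y_k}v_y\Big)^2\lesssim\|v\|^2.\tag{11}$$

Indeed, the Gram matrix of the vectors $\mathbf 1_{Y_k}/\sqrt{m_k}$ has entries at most $2(1.01)^{-|j-k|/2}$. Its row sums, and hence its operator norm, are bounded, and both inequalities follow.

### The output is an ultrametric

No step of the construction uses the numbering of the parties.

Suppose $x$ and $y$ have equal rows in all of $B^k,\dots,B^K$ at the start of round $k$. Then they have equal rows in $A$. They are both inactive or both in one group, and $r(x)=r(y)$. Exchanging them leaves (8) unchanged, so $u_x=u_y$ by uniqueness. Hence $h_k(x)=h_k(y)$ and $T^k_x=T^k_y$, and their rows are still equal in the next round. Together with Lemma 3, this gives

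$$T^k_{xy}>0\ \Longrightarrow\ T^l_x=T^l_y\quad\text{for all }l>k.\tag{12}$$

Each $T^k$ is symmetric, nonnegative and transitive. We show by downward induction that the sums $\sum_{l\ge k}T^l$ are transitive. Suppose $W=\sum_{l>k}T^l$ is transitive, put $T=T^k$, and consider (3) for $T+W$.

- If $T_{xy}=T_{yz}=0$, it follows from (3) for $W$.
- If $T_{xy}>0=T_{yz}$, then (12) gives $(T+W)_{xz}\ge W_{xz}=W_{yz}=(T+W)_{yz}$. The opposite case is symmetric.
- If both are positive, then (12) gives $W_{xz}=W_{xy}=W_{yz}$, and it follows from (3) for $T$.

Therefore $R(D)$ is an ultrametric.

### Exact hierarchies are preserved

Let $S$ be transitive, and suppose that the rounds before round $k$ changed no layer. By Lemmas 1(b) and 2(c), $Z$ is constant on each group. Thus $u=Z$ makes (8) zero, and round $k$ changes no layer either. Also $d=0$, so $h_k=r=b$ and $T^k=B^k$. Summing over $k$ gives $R(D)=D$.

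### The magnification is $O(\sqrt{\log n})$

Compare the runs on $D$ and on a nearby input $D'$. Let $E_k=\sum_{l\ge k}\|\delta B^l\|^2$ at the start of round $k$, with $E_{K+1}=0$. Let $\xi_k=\|\delta B^k\|$ at that moment. Then, in round $k$,

$$E_k=\xi_k^2+\|\delta Z\|^2,\qquad E_{k+1}=\|\delta u\|^2.$$

Assume for now that Lemma 2(b) applies in this round. We may then use the groups of $D'$ in both runs. The additional members have $g=r=0$ and $d=0$ in the run on $D$, so they affect none of (7)–(9).

The next estimate is the firm nonexpansiveness of a proximal map (Moreau, 1965), with an extra term for the changing weights. By (10),

$$\langle\delta u,\delta d\rangle=\sum_{x<y}\big\langle\delta u_x-\delta u_y,\ a_{xy}\,\delta\varphi_{xy}+\delta a_{xy}\,\varphi'_{xy}\big\rangle .$$

The terms containing $\delta\varphi_{xy}$ are nonnegative, because subgradients of a convex function are monotone. Hence $\langle\delta u,\delta d\rangle\ge-\|\alpha\|\,\|\delta u\|$, where $\alpha_x=\sum_y|\delta a_{xy}|$.

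Within a group, $|\delta a_{xy}|\le\varepsilon(|\delta r(x)|+|\delta r(y)|)/\sqrt m$. Lemma 2 therefore gives

$$2\|\alpha\|\le4.8\,\varepsilon\sqrt m\,\|\delta r\|\le\xi_k/\sqrt K .$$

Since $\delta Z=\delta u+\delta d$, we obtain

$$\|\delta u\|^2+\|\delta d\|^2\le\|\delta Z\|^2+\frac{\xi_k\|\delta u\|}{\sqrt K}\le\|\delta Z\|^2+\frac{\xi_k^2}2+\frac{\|\delta u\|^2}{2K}.$$

Writing $d^k$ for the displacement in round $k$, this reads

$$\Big(1-\frac1{2K}\Big)E_{k+1}+\|\delta d^k\|^2+\frac{\xi_k^2}2\le E_k.\tag{13}$$

Because $(1-1/(2K))^K\ge1/2$, induction gives $E_k\le2E_1$ in every round. With Lemma 1(a), the same induction justifies the use of Lemma 2(b) in every round once $D'$ is close enough to $D$. Summing (13) now yields

$$\sum_k\Big(\|\delta d^k\|^2+\frac{\xi_k^2}2\Big)\le2E_1\lesssim\|\delta D\|^2.\tag{14}$$

From (9), Lemma 2 and the bound $\|\delta e\|\le\|\delta d^k\|/(\varepsilon\sqrt{m_k})$, we have

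$$m_k\|\delta h_k\|^2\lesssim\xi_k^2+K\|\delta d^k\|^2.\tag{15}$$

Let $c_k(x)$ be the group of $x$ in round $k$ of the run on $D'$, or the empty set if $x$ is inactive. Then $|\delta R_{xy}|\le F_{xy}+F_{yx}$, where

$$F_{xy}=\sum_k|\delta h_k(x)|\,\mathbf 1_{c_k(x)}(y).$$

Apply (11) to each row of $F$, and then use (15) and (14):

$$\|R(D')-R(D)\|^2\lesssim\sum_km_k\|\delta h_k\|^2\lesssim K\|D'-D\|^2.$$

This holds for every $D$ and all $D'$ near $D$, with one absolute constant. The set of inputs is convex, so following the segment between two inputs gives the same bound for all pairs. This proves (i). ∎

### No rule does better

The idea is to move one party out through $J$ nested blocs. A straight line changes its relation to all the blocs at once. A path of ultrametrics has to leave them one after another.

Let $N=32J^2$. Choose disjoint sets $V_0,\dots,V_J$ of parties with $|V_k|=4^kN$, and one further party $x$. The assumption $n\ge43J^24^J$ leaves room for this. Put $\ell_k=2^{-k}/\sqrt N$, so that $|V_k|\ell_k^2=1$.

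Give each member of $V_k$ the level $\ell_k$, and give all unused parties level zero. Define the similarity of two distinct parties as the smaller of their levels. This is transitive. Let $S^0$ be the matrix obtained when $x$ has level $\ell_0$, and $S^1$ the one obtained when $x$ has level zero. Summing over unordered pairs, $\|S^1-S^0\|^2=J+1$.

Put $S^s=(1-s)S^0+sS^1$ for $0\le s\le1$. For small $\lambda>0$, the off-diagonal entries $\sqrt2-\lambda S^s_{yz}$ are correlation distances, since the corresponding matrix $\rho$ is close to the identity and so is positive definite. For any taxonomy rule $R$, the matrices

$$\gamma(s)=\big(\sqrt2-R(\sqrt2-\lambda S^s)\big)/\lambda$$

form a path of transitive similarities from $S^0$ to $S^1$. Its length is at most $L(R)\sqrt{J+1}$.

Suppose this bound is less than $J/4$. Then the path is continuous, and

$$\|\gamma(s)-S^0\|^2<J^2/16=N/512\quad\text{for all }s.\tag{16}$$

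Let $\mu(s)$ be the $(N/2)$-th largest of the numbers $\gamma_{xy}(s)$ with $y\in V_0$. It moves continuously from $\ell_0$ to zero. For $1\le k\le J+1$, let $s_k$ be the first time at which $\mu=\ell_k$. These times increase with $k$.

Fix $1\le k\le J$. Call $z\in V_k$ *displaced* at time $s$ if $\gamma_{yz}(s)<7\ell_k/8$ for at least half of the $y\in V_0$. Each displaced party contributes at least $(N/2)(\ell_k/8)^2=4^{-k}/128$ to the left side of (16). So fewer than $|V_k|/4$ parties are displaced at any one time, and at least half of $V_k$ is displaced at neither $s_k$ nor $s_{k+1}$. Let $z$ be such a party.

- At time $s_k$, some $y\in V_0$ has both $\gamma_{xy}\ge\ell_k$ and $\gamma_{yz}\ge7\ell_k/8$. Transitivity gives $\gamma_{xz}\ge7\ell_k/8$.
- At time $s_{k+1}$, some $y\in V_0$ has both $\gamma_{xy}\le\ell_k/2$ and $\gamma_{yz}\ge7\ell_k/8$. Transitivity gives $\gamma_{xz}\le\ell_k/2$.

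It follows that

$$\|\gamma(s_{k+1})-\gamma(s_k)\|^2\ge\frac{|V_k|}2\Big(\frac{3\ell_k}8\Big)^2=\frac9{128}>\frac1{16}.$$

Adding over $k$, the path has length greater than $J/4$, a contradiction. Thus $L(R)\ge J/(4\sqrt{J+1})$.

For large $n$ we can take $J=(1-o(1))\log_4n$. For the remaining $n$ we use $L(R)\ge1$, which holds because ultrametrics are fixed. This proves (ii). ∎

### Consequences for election data

Let $v_x$ be the vector of provincial votes of party $x$, centred and scaled to unit length. Then $D_{xy}=\|v_x-v_y\|$, so $\|\delta D\|^2\le2(n-1)\sum_x\|\delta v_x\|^2$. For any two elections with the same parties and provinces, the theorem gives

$$\Big(\binom n2^{-1}\sum_{x<y}(\delta R_{xy})^2\Big)^{1/2}\le2C_0\sqrt{\log n}\,\Big(\frac1n\sum_x\|\delta v_x\|^2\Big)^{1/2}.\tag{17}$$

So the root-mean-square change of the taxonomy is controlled by that of the vote profiles. No such bound holds for the MST with a factor of order less than $\sqrt n$. To see this, take two equal blocs with orthogonal profiles, and turn a single party slightly towards the other bloc. Every cross distance in the MST ultrametric then moves with that party.

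The theorem also bounds the error of recovery. If the data are a noisy version of any true hierarchy $U$, then

$$\|R(D)-U\|\le C_0\sqrt{\log n}\,\|D-U\|.$$

In particular, $\|R(D)-D\|$ is within a factor $1+C_0\sqrt{\log n}$ of the least-squares optimum. For comparison, Ailon & Charikar (2011) obtain the factor $O(\sqrt{\log n\log\log n})$ by linear programming, without a stability guarantee. We do not claim that our factor is optimal for fitting alone.

## 4. Concluding Remarks

The robustness of a hierarchical taxonomy can be proved for all data, and its limit can be determined. The MST has magnification about $n/2$, while the best rule has magnification of order $\sqrt{\log n}$. The remaining growth cannot be removed, because it comes from the shape of the set of ultrametrics.

The gain is asymptotic. Our constant $C_0$ is very large and has not been optimized. For the 48 and 24 parties of the two Indonesian elections, our bound does not improve on the MST values of 24 and 12. We have not reanalysed those elections.

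Three questions remain. Can the optimal order be attained with a constant small enough for real party systems? What is the optimal order when errors are summed in absolute value? Does the same law hold for general tree metrics?

**References**

Ailon, N. & Charikar, M. (2011). Fitting tree metrics: hierarchical clustering and phylogeny. *SIAM J. Comput.* 40, 1275–1291.

Bansal, N., Blum, A. & Chawla, S. (2004). Correlation clustering. *Machine Learning* 56, 89–113.

Carlsson, G. & Mémoli, F. (2010). Characterization, stability and convergence of hierarchical clustering methods. *J. Mach. Learn. Res.* 11, 1425–1470.

Chi, E. C. & Steinerberger, S. (2019). Recovering trees with convex clustering. *SIAM J. Math. Data Sci.* 1, 383–407.

Gower, J. C. & Ross, G. J. S. (1969). Minimum spanning trees and single linkage cluster analysis. *Applied Statistics* 18, 54–64.

Hocking, T. D., Joulin, A., Bach, F. & Vert, J.-P. (2011). Clusterpath: an algorithm for clustering using convex fusion penalties. *Proc. ICML*.

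Jardine, N. & Sibson, R. (1971). *Mathematical Taxonomy*. Wiley.

Kovalev, L. V. (2026). Lipschitz clustering in normed spaces and barycentric spaces. arXiv:2610.31555.

Kumabe, S. & Yoshida, Y. (2023). Lipschitz continuous algorithms for graph problems. *Proc. FOCS*.

Mantegna, R. N. (1999). Hierarchical structure in financial markets. *Eur. Phys. J. B* 11, 193–197.

Mazumder, A., Roy, A. & Rathore, P. (2026). On Hamming-Lipschitz type stability of the subdominant (minmax) ultrametric: theory and simple proofs. arXiv:2608.04014.

Moreau, J.-J. (1965). Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* 93, 273–299.

Moulton, V. & Steel, M. (1999). Retractions of finite distance functions onto tree metrics. *Discrete Appl. Math.* 91, 215–233.

Pelckmans, K., De Brabanter, J., Suykens, J. & De Moor, B. (2005). Convex clustering shrinkage. *PASCAL Workshop on Statistics and Optimization of Clustering*.

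Situngkir, H. (2004). Hierarchical taxonomy in multi-party system. Bandung Fe Institute, arXiv preprint.

# APPENDIX 1

**Proof of Lemma 1**

At most $m_{k+1}-2$ entries of row $x$ exceed $\theta_k(x)$. Since $\tau_{k+1}\ge\theta_{k+1}$ for $k<K$, and $n\le M_K$, we have

$$|\{y:S_{xy}>\tau_{k+1}(x)\}|\le M_k\qquad(1\le k\le K).\tag{18}$$

**(a)** The map (5) is continuous and piecewise linear on a convex domain. It suffices to bound its derivative on each open cell where every comparison in (5) has a fixed outcome. A dot denotes the derivative in a direction $\dot S$, with $\dot S_{xx}=0$.

For fixed $x$, the averages $\theta_k(x)$ use disjoint sets of ranks. By Cauchy–Schwarz,

$$\sum_{k,x}m_k\dot\theta_k(x)^2\le100\|\dot S\|^2.\tag{19}$$

The quantity $\dot\sigma_k(x)$ is an average over a set $Y_k(x)$ of $m_k$ parties $y$. The term for $y$ is $\dot\theta_k(y)$ if $S_{xy}>\theta_k(y)$, and $\dot S_{xy}$ otherwise. Hence

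$$m_k\dot\sigma_k(x)^2\le\frac2{m_k}\Big(\sum_{y\in Y_k(x)}|\dot S_{xy}|\Big)^2+2\sum_{y:\,S_{xy}>\theta_k(y)}\dot\theta_k(y)^2.$$

Sum over $k$ and $x$. The first terms total $\lesssim\|\dot S\|^2$ by (11). In the second terms, the symmetry of $S$ shows that each pair $(k,y)$ occurs for at most $2m_k$ values of $x$, so (19) applies.

Each $\dot\tau_k(x)$ equals one of $\dot\theta_{k-1}(x)$, $\dot\theta_k(x)$ and $\dot\sigma_k(x)$. Therefore $\sum_{k,x}m_k\dot\tau_k(x)^2\lesssim\|\dot S\|^2$.

Finally, $\dot B^k_{xy}$ vanishes outside the set in (18). On that set,

$$|\dot B^k_{xy}|\le|\dot\tau_k(x)|+|\dot\tau_{k+1}(x)|+|\dot S_{xy}|\,\mathbf 1[\tau_{k+1}(x)<S_{xy}\le\tau_k(x)].$$

For each pair $(x,y)$, the indicator is nonzero for at most one $k$. Squaring and summing proves (a).

**(b)** Since $\tau_1(x)\ge\theta_1(x)=\max_{y\ne x}S_{xy}$, the layers sum to $S$ off the diagonal.

Let $y$ maximize $\min(S_{xy},\theta_k(y))$, and put $t=S_y^{[m_k]}\ge\theta_k(y)$. At least $m_k$ parties $y'$ have $S_{yy'}\ge t$. For each of them, transitivity gives $S_{y'z}\ge\min(t,S_{yz})$ for all $z$. Consequently $\theta_k(y')\ge\theta_k(y)$ and $S_{xy'}\ge\min(S_{xy},\theta_k(y))$, so $y'$ is also a maximizer.

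Thus $\sigma_k(x)$ equals the maximum, and $\theta_k(x)\le\sigma_k(x)\le S_x^{[m_k]}\le\theta_{k-1}(x)$. The first of these inequalities comes from taking $y=x$. We conclude that

$$\tau_k(x)=\max_y\min(S_{xy},\theta_k(y))\le S_x^{[m_k]}.\tag{20}$$

By (20) and transitivity,

$$\tau_l(y)\ge\min(S_{xy},\tau_l(x))\quad\text{for all }x,y\text{ and }1\le l\le K+1.\tag{21}$$

Suppose $S_{xy}>\tau_l(x)$. Applying (21) in both directions gives $\tau_l(y)=\tau_l(x)$. Transitivity then gives $\min(S_{xz},\tau_l(x))=\min(S_{yz},\tau_l(y))$ for all $z$.

It follows that $S_{xy}>\tau_{k+1}(x)$ is an equivalence relation. Take its classes as the blocks. They have at most $M_k$ members by (18), and $B^k$ vanishes between them. As $\tau_l\le\tau_{k+1}$ for $l>k$, the members of a block have equal rows in all later layers.

Fix a block, and let $t_0$ be the common value of $\tau_{k+1}$ on it. Then $b(x)=\tau_k(x)-t_0$. If $b(x)>0$, the set $X_x=\{y:S_{xy}\ge\tau_k(x)\}$ lies in the block, and it has at least $m_k$ members by (20).

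Any two such sets meet, because the block has fewer than $2m_k$ members. Therefore $S_{xy}\ge\min(\tau_k(x),\tau_k(y))$ when $b(x),b(y)>0$. The same inequality holds when $b(x)=0$ or $b(y)=0$, since $S_{xy}>t_0$. Combined with (21), it gives $B^k_{xy}=\min(b(x),b(y))$.

Lastly, if $x$ maximizes $b$ on the block and $b(x)>0$, then by (21) so does every member of $X_x$. ∎

# APPENDIX 2

**Proof of Lemma 2**

Every row and every column of $A$ has at most $M+q-1\le1.04m$ nonzero entries.

**(a)** For active $x$, let $P_x=\{y:A_{xy}\ge f(x)\}$. Then $P_x\subseteq Q_x$ and $|P_x|\geq p>0.99m$.

Each pair $(y,z)\in P_x\times P_x$ with $A_{yz}=0$ contributes at least $f(x)^2$ to $m^2\nu(x)^2$. Since $\nu(x)<f(x)/100$, there are fewer than $(m/100)^2$ such pairs. Hence fewer than $0.01m$ members $y$ of $P_x$ have $|P_x\setminus Q_y|>0.01m$.

Let $x,x'$ be active, with $|P_x\cap P_{x'}|\ge0.02m$. Then some $y$ in the intersection has both $|P_x\setminus Q_y|\le0.01m$ and $|P_{x'}\setminus Q_y|\le0.01m$. So $|P_x\cup P_{x'}|\le1.06m$, and therefore $|P_x\cap P_{x'}|>0.92m$.

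Thus $|P_x\cap P_{x'}|$ is either above $0.92m$ or below $0.02m$. Let $\tilde Q\supseteq P_x$ and $\tilde Q'\supseteq P_{x'}$ be any sets of size at most $1.04m$. In these two cases respectively,

$$|\tilde Q\cap\tilde Q'|>0.92m\qquad\text{or}\qquad|\tilde Q\cap\tilde Q'|<0.12m.\tag{22}$$

In particular, allies have $|Q_x\cap Q_{x'}|>0.92m$. Two allies of one party therefore overlap in more than $(0.92+0.92-1.04)m=0.8m$ elements, so they are allied. Reflexivity and symmetry are immediate.

Fix $x_0$ in a group $c$, and count the pairs $(x,y)$ with $x\in c$ and $y\in Q_x\cap Q_{x_0}$. The column bound gives $0.92m|c|\le(1.04m)^2$, so $|c|\le1.2m$.

**(b)** First let $B'$ be arbitrary. Taking positive parts does not increase distances. Each row and column of $\delta A$ has at most $2.08m$ nonzero entries. By (4) and $q\ge m/100$,

$$\|\delta A\|\le(1+2\sqrt{208})\|\delta B\|\le30\|\delta B\|,\qquad\sqrt m\,\|\delta f\|\le10\|\delta A\|.$$

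Let $\bar Q_x$ be the support of row $x$ in $A$ or $A'$. Only pairs $y,z\in\bar Q_x$ contribute to either value of $\nu(x)$, so

$$m|\delta\nu(x)|\le2\sqrt{2.08m}\,\|\delta A_x\|+\Big(\sum_{y,z\in\bar Q_x}(\delta A_{yz})^2\Big)^{1/2}.$$

Each $y$ lies in at most $2.08m$ of the sets $\bar Q_x$. Taking the norm over $x$ gives $\sqrt m\,\|\delta\nu\|\le4.4\|\delta A\|$. Hence $\sqrt m\,\|\delta g\|\le13500\|\delta B\|$.

In particular, $A$ and $g$ are continuous. For $B'$ near $B$, each active party $x$ stays active, and its new support still contains the old set $P_x$. By (22), the alliances among these parties are unchanged.

We may therefore evaluate (7) for both matrices on the groups $c$ of $B'$, since additional members have $g=0$ for $B$. By (4), $|\delta\kappa_c|\le\|\delta g|_c\|/\sqrt q$. As $|c|/q\le120$, we get $\|\delta r\|\le(1+\sqrt{120})\|\delta g\|\le12\|\delta g\|$, which proves (b).

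**(c)** Rows and columns have at most $M$ nonzero entries, so $\beta=\beta^*=0$ and $A=B$. The form of $B$ gives $\nu=0$. If $b(x)>0$, the largest entry of row $x$ is $b(x)$, and it occurs at least $m$ times. Hence $g=f=b$.

For active $x$, the set $Q_x$ is the part of its block where $b>0$, and it has at least $m$ members. These sets are therefore the groups. On each of them $\kappa_c=\max_cb$, so $r=b$. ∎

**Proof of Lemma 3**

For $k=K$ there is nothing to prove. Otherwise, let $c$ be a group on which $h_k$ is not identically zero, and write $\kappa=\kappa_c$. By (7) and (9),

$$\sum_{y\in c}e(y)<m\kappa/10.\tag{23}$$

The set $H=\{y\in c:r(y)=\kappa\}$ has at least $p>0.99m$ members. Let $\zeta$ minimize $\sum_{y\in H}\|u_y-\zeta\|$, and put $G=\{y\in c:u_y=\zeta\}$. We show that $h_k$ vanishes on $c\setminus G$, which proves the lemma.

For $y\in c\setminus G$, let $w_y$ be the unit vector along $u_y-\zeta$. The optimality of $\zeta$ gives $\|\sum_{y\in H\setminus G}w_y\|\le|H\cap G|$. We can therefore give all $y\in G$ one common vector $w_y$, of norm at most 1, so that $\sum_{y\in H}w_y=0$.

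If distinct $y,z\in c$ are not both in $G$, then

$$\langle\varphi_{yz},w_y-w_z\rangle\ge1-\langle w_y,w_z\rangle\ge0.\tag{24}$$

When $u_y=u_z$, both sides are zero. Otherwise, put $s=\|u_y-\zeta\|$ and $t=\|u_z-\zeta\|$. Then (24) follows from

$$\langle u_y-u_z,w_y-w_z\rangle=(s+t)(1-\langle w_y,w_z\rangle),\qquad\|u_y-u_z\|\le s+t.$$

If both parties are in $G$, the left side of (24) is zero.

The sum of $1-\langle w_y,w_z\rangle$ over all ordered pairs in $H\times H$ is $|H|^2$. The pairs inside $G$ contribute at most $|H\cap G|^2$, and the diagonal pairs outside $G$ contribute zero. By (10) and (24),

$$\varepsilon\sqrt m\sum_{y\in c}e(y)\ge\sum_{y\in c}\langle d_y,w_y\rangle=\sum_{\substack{y<z\\ y,z\in c}}a_{yz}\langle\varphi_{yz},w_y-w_z\rangle\ge\frac{\varepsilon\kappa}{2\sqrt m}\big(|H|^2-|H\cap G|^2\big).$$

With (23), this gives $|H\cap G|^2>(0.99^2-0.2)m^2$. Hence $|H\cap G|>0.88m$.

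Now take $x\in c\setminus G$. Every $y\in H\cap G$ has $\varphi_{xy}=w_x$ and $a_{xy}=\varepsilon r(x)/\sqrt m$. The other members of $c$ number fewer than $0.32m$, and their weights $a_{xy}$ are no larger. Therefore

$$\|d_x\|\ge\langle d_x,w_x\rangle\ge\frac{\varepsilon r(x)}{\sqrt m}(0.88m-0.32m)=0.56\,\varepsilon\sqrt m\,r(x).$$

Thus $2e(x)\ge r(x)$, and $h_k(x)=0$ by (9). ∎
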